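# ESPRIT and the matrix pencil method are instance optimal, node by node

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove deterministic, non-asymptotic error bounds for ESPRIT and the matrix pencil method, for $K$ arbitrary distinct nonzero nodes in the closed unit disk. Each node gets its own error radius. For nearly square Hankel matrices, and below an explicit noise level, the radius of every resolved node is optimal for the given signal up to a factor polynomial in $K$. This factor does not depend on the number of samples, the node geometry, the damping or the amplitudes. For unbalanced Hankel matrices, both methods can lose a factor exponential in $K$.

## 1. The problem and previous results

We observe
$$\tilde x_t=x_t+e_t,\qquad x_t=\sum_{k=1}^K\alpha_kz_k^t,\qquad 0\le t<N .$$
The nodes $z_k$ are distinct, $0<|z_k|\le1$, $\alpha_k\neq0$, and $K$ is known.

Fix $a,b\ge K$ with $a+b=N$. Let $\mathcal H(u)=(u_{i+j})_{0\le i\le a,\,0\le j<b}$, and let $\mathcal H_0(u)$ and $\mathcal H_1(u)$ consist of its first and last $a$ rows. Both algorithms return the eigenvalues $\hat z_k$ of
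$$\Phi=(\mathcal H_0(\tilde x)R)^\dagger\,\mathcal H_1(\tilde x)R .\tag{1}$$
The columns of $R$ form a basis of the leading $K$-dimensional right singular subspace of $\mathcal H(\tilde x)$ for ESPRIT, and of $\mathcal H_0(\tilde x)$ for the matrix pencil method (MP). When $\mathcal H_0(\tilde x)R$ has rank $K$, changing the basis replaces $\Phi$ by a similar matrix. These are the algorithms of [1], with $L=a+1$ and $L=a$ respectively.

Write $v_n(z)=(1,z,\dots,z^{n-1})^T$, $V_n=[v_n(z_1),\dots,v_n(z_K)]$, $\sigma_n=\sigma_{\min}(V_n)$ and $\alpha_{\min}=\min_k|\alpha_k|$. For matrices, $\|\cdot\|$ is the spectral norm.

**Upper bounds.** For small noise, Aubel and Bölcskei [1] bound the error of both methods by
$$\gamma=\frac{\sqrt{\min(a,b)}\,\|e\|_2}{\alpha_{\min}\sigma_a\sigma_b}$$
times factors involving $K$ and Vandermonde condition numbers. For nodes on the unit circle $\mathbb T$, Moitra [13] analysed a variant of MP, and Li, Liao and Fannjiang [12] improved the bound for ESPRIT.

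The best deterministic ESPRIT bound we know is due to Huang and Liu [8, Theorem 2.1 and (2.10)]. For nodes on $\mathbb T$ and $\|\mathcal H(e)\|\le\alpha_{\min}\sigma_a\sigma_b/5$, the matching distance is
$$O\!\left(\frac{K\,\|\mathcal H(e)\|}{\alpha_{\min}\sigma_a\sigma_b}\right).\tag{2}$$
Suppose the nodes form separated clusters of at most $\ell$ points with minimal spacing $\Delta$, and put $\mathrm{SRF}=1/(N\Delta)$. If $\|e\|_\infty\le\varepsilon$ and the amplitudes have order one, (2) gives the error $\mathrm{SRF}^{2\ell-2}\varepsilon$ for all nodes.

**Optimal rates.** For one cluster, Batenkov, Goldman and Yomdin [2] showed that the minimax error has order $\mathrm{SRF}^{2\ell-2}\varepsilon/N$ inside the cluster and $\varepsilon/N$ outside it. They gave numerical evidence that MP attains both rates. Bound (2) misses the first rate by a factor $N$ and the second by a factor $N\,\mathrm{SRF}^{2\ell-2}$.

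Katz, Diab and Batenkov [10] obtained the optimal powers of the spacing for Prony's method with $2K$ samples. For separated undamped nodes, the optimal dependence on $N$ is known for variants of MUSIC [6, 9]. It is also known, up to logarithms, for ESPRIT under random noise [4]. First-order perturbation formulas go back to [7], and a posteriori guarantees for MP appear in [14].

## 2. Results

Let $f_{k,n}$ be the component of $v_n(z_k)$ orthogonal to all $v_n(z_j)$ with $j\ne k$, and let $d_k(n)=\|f_{k,n}\|_2$. Define
$$m_k=\frac1{|\alpha_k|\,d_k(a)\,d_k(b)},\qquad m_*=\max_km_k,\qquad \tau_k=\min\Big\{N,\frac1{1-|z_k|}\Big\},\qquad\theta=\frac{\min(a,b)}N .$$

Say that $K$ points are *localized with radii $R_k$* if they lie in the union of the disks $\mathcal D_k=\{|z-z_k|\le R_k\}$, and each connected component of this union contains as many points as it has disks. A disk that is disjoint from the others then contains exactly one point. In all cases the matching distance is at most $2\sum_kR_k$.

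**Theorem 1 (error bounds).** There is an absolute constant $C_0$ such that the following holds for both algorithms. Put $\Lambda=(K/\theta)^{C_0}$ and $\Lambda'=(K\theta^{-1}\log_22N)^{C_0}$.

(a) If $\Lambda m_*\|e\|_1\le1$, then for every $p\in[1,\infty]$ the estimates are localized with radii
$$R_k=\Lambda\,m_k\,\tau_k^{-1/p}\,\|e\|_p .$$

(b) If $\Lambda'm_*\|\mathcal H(e)\|\le1$, then the estimates are localized with radii
$$R_k=\Lambda'\,m_k\,\tau_k^{-1}\,\|\mathcal H(e)\| .$$

Since $d_k(n)\ge\sigma_n$, we have $m_k\le1/(|\alpha_k|\sigma_a\sigma_b)$. Up to a power of $K/\theta$, part (a) therefore replaces $\gamma$ in [1] by $\gamma/\sqrt{N\tau_k}$ and removes the condition numbers. For undamped nodes, part (b) improves (2) by a factor $N/\Lambda'$, under a noise condition stricter by at most $\Lambda'$. For an individual node, $m_k$ can also be arbitrarily smaller than $1/(\alpha_{\min}\sigma_a\sigma_b)$.

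The condition number of the node $z_k$, which does not refer to any algorithm, is
$$\kappa_{k,p}=\max\Big\{|\xi_k|:\ \Big\|\sum_j\big(\eta_jv_N(z_j)+\alpha_j\xi_jv_N'(z_j)\big)\Big\|_p\le1,\quad \xi,\eta\in\mathbb C^K\Big\}.$$
Call the algorithms *balanced* if $|a-b|\le1$.

**Theorem 2 (instance optimality).** There is an absolute constant $C_1$ such that, in the balanced case, the following holds for every signal, every $k$ and every $p\in[1,\infty]$.

(a) $(2K)^{-C_1}\kappa_{k,p}\le m_k\tau_k^{-1/p}\le(2K)^{C_1}\kappa_{k,p}$.

(b) Let $\varepsilon>0$ satisfy $\Lambda m_*N^{1-1/p}\varepsilon\le1$, so that Theorem 1(a) applies whenever $\|e\|_p\le\varepsilon$. Put $R_j=\Lambda m_j\tau_j^{-1/p}\varepsilon$, and suppose $\mathcal D_k$ is disjoint from the other disks. Then there is a $K$-term exponential sum $x'$ with $\|x'-x\|_p\le\varepsilon$ whose nodes are localized with these radii, and whose node $z_k'\in\mathcal D_k$ satisfies
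$$|z_k'-z_k|\ge(2K)^{-C_1}R_k .$$

The data $x'$ are consistent with both signals at noise level $\varepsilon$. Hence every estimator of the $k$-th node errs by at least $\frac12(2K)^{-C_1}R_k$ on one of them.

**Corollary 3 (explicit geometry).** In the balanced case, with constants depending only on $K$,
$$m_k\le\frac{C_K}{|\alpha_k|\tau_k}\prod_{j\ne k}\max\Big\{1,\frac1{\tau_k|z_j-z_k|}\Big\}^2 .$$
In particular, let the nodes lie on $\mathbb T$ with minimal distance $\Delta\le1/N$. Let $\ell_k$ count the nodes within distance $1/N$ of $z_k$, including $z_k$, and let $\ell=\max_k\ell_k$. If $\|e\|_\infty\le c_K\alpha_{\min}\mathrm{SRF}^{-(2\ell-1)}$, then both algorithms satisfy, after relabelling,
$$|\hat z_k-z_k|\le C_K\,\frac{\mathrm{SRF}^{2\ell_k-2}}{N\,|\alpha_k|}\,\|e\|_\infty\qquad\text{for all }k.$$

These are the node rates observed numerically in [2], here for any number of clusters.

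**Corollary 4 (white noise).** Let the nodes lie on $\mathbb T$, and let the $e_t$ be independent circular complex Gaussians of variance $\sigma^2$. Put $s_k=\sigma\kappa_{k,2}$, so that $s_k^2$ is the Cramér–Rao bound for $z_k$. Let $\Lambda''=(K\log_22N)^{C_2}$, with $C_2$ a suitable absolute constant. If $\Lambda''\max_js_j\le1/N$, then with probability at least $1-1/N$ the balanced estimates are localized with radii $\Lambda''s_k$.

**Theorem 5 (balance is necessary).** There is an absolute constant $C_3$ with the following property. For every $K$, every $p$ and all $a,b\ge n_0(K)$, there are nodes on $\mathbb T$ for which both algorithms satisfy, for all $k$,
$$\limsup_{e\to0}\frac{|\hat z_k-z_k|}{\|e\|_p}\ge(K/\theta)^{-C_3}\big(4\theta(1-\theta)\big)^{-K}\kappa_{k,p}.$$

Thus the customary choice $L\approx N/3$ can lose a factor $(9/8)^K$, up to a power of $K$.

**Scope.** The exponents $C_i$ are not optimized, so earlier explicit bounds can be numerically smaller when $N$ is not large compared with $K$. Optimality refers to estimating *complex* nodes, which is what both algorithms do. The nodes of $x'$ may lie slightly outside the unit disk, and no comparison is made with estimators that know the damping in advance.

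**Conventions.** Vectors are indexed from $0$, extended by zero to $\mathbb Z$, and identified with polynomials $u(z)=\sum u_tz^t$. We use $\langle u,u'\rangle=\sum u_t\overline{u'_t}$ and $1/p+1/p'=1$. The notation $A\lesssim B$ means $A\le(K/\theta)^CB$ with $C$ absolute. Since $K/\theta\ge2$, it absorbs absolute constants. Put
$$U_n=\operatorname{range}V_n,\qquad \omega_k=z_k/|z_k|,\qquad\varphi_{k,n}=f_{k,n}/d_k(n),\qquad q_{k,n}=\overline{\varphi_{k,n}}/d_k(n).$$
Then $q_{k,n}^T$ is the $k$-th row of $V_n^\dagger$. Equivalently, $q_{k,n}$ is the polynomial of degree $<n$ and least $\ell^2$ norm with $q_{k,n}(z_j)=\delta_{jk}$.

## 3. The dual basis is localized

This section shows that, wherever the other nodes lie, $\varphi_{k,n}$ obeys the same norm bounds as a pulse of frequency $\omega_k$ and duration about $\tau_k$. The implied constants here are powers of $2K$.

The first lemma uses the product construction of Halász, as in the continuous inequalities discussed in [5].

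**Lemma 6.** Let $u_t=\sum_{j=1}^Kc_jz_j^t$ with $0<|z_j|\le1$, and let $n\ge2K^3$. Then
$$|u_n|\le15K^2n^{-1/2}\Big(\sum_{t=0}^{n-1}|u_t|^2\Big)^{1/2}.$$

*Proof.* Put $l=\lfloor n/K\rfloor\ge2K^2$ and $\rho=1-K/l$, so that $\rho^l\le e^{-K}\le1/(2K)$. Let
$$r(s)=1-\sum_{i=1}^l\pi_is^i,\qquad \pi_i=\frac{(1-\rho)\rho^{i-1}}{1-\rho^l}.$$
The $\pi_i$ sum to $1$. Hence $r(1)=0$ and $\|r-1\|_2^2\le\pi_1\le4K^2/n$.

The coefficients of $r$ differ from those of $(1-s)/(1-\rho s)$ by $2\rho^l$ in $\ell^1$. So on the closed unit disk,
$$|r|\le\frac2{1+\rho}+2\rho^l\le1+\frac2K.$$
Let $g(s)=\prod_jr(z_js)$, which has degree at most $n$. Telescoping the product and using Parseval's identity gives $\|g-1\|_2\le K\cdot e^2\cdot2K/\sqrt n$.

Since $g(1/z_j)=0$ for all $j$, we have $\sum_ig_iu_{n-i}=0$. As $g_0=1$, Cauchy–Schwarz finishes the proof. ∎

The next lemma is a finite version of a classical comparison of system norms [3].

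**Lemma 7.** Let $G(s)=\sum_{t\ge0}g_ts^t$ be bounded and analytic in the unit disk. Suppose the matrix $(g_{i+j})$, $0\le i\le\lfloor n/2\rfloor$, $0\le j\le\lceil n/2\rceil$, has rank at most $r$. Then $\sum_{t=0}^n|g_t|\le2r\sup|G|$.

*Proof.* The matrix has spectral norm at most $\sup|G|$, hence nuclear norm at most $r\sup|G|$. The nuclear norm bounds the $\ell^1$ norm of every diagonal. The main diagonal and the first superdiagonal together contain $g_0,\dots,g_n$. ∎

Write $D_n(\zeta)=\operatorname{dist}(v_n(\zeta),U_n)$.

**Lemma 8.** Let $n\ge K$, $\varphi=\varphi_{k,n}$ and $\tau=\min\{n,(1-|z_k|)^{-1}\}$. Then
$$|\zeta-z_k|\,|\langle v_n(\zeta),\varphi\rangle|\lesssim\frac{D_{n+1}(\zeta)}{\sqrt{n\tau}}\qquad(\zeta\in\mathbb T),\tag{3}$$
$$\|\varphi\|_1\lesssim\tau^{1/2},\qquad\sum_{t\in\mathbb Z}|\varphi_{t+1}-\omega_k\varphi_t|\lesssim\tau^{-1/2}.\tag{4}$$

*Proof.* Put $w_t=\varphi_{t-1}-\bar z_k\varphi_t$ for $0\le t\le n$. For every $\zeta\in\mathbb C$,
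$$\langle v_{n+1}(\zeta),w\rangle=(\zeta-z_k)\langle v_n(\zeta),\varphi\rangle .$$
This vanishes at all nodes, so $w\perp U_{n+1}$. If $n\le2(K+1)^3$, then $n\tau\lesssim1$, and (3) follows from $\|w\|_2\le2$.

Now let $n>2(K+1)^3$. Let $(u_t)_{t\in\mathbb Z}$ be the exponential sum with nodes $z_j$ that equals $\varphi_t$ for $0\le t<n$. Lemma 6 gives $|u_{n-1}|,|u_n|\lesssim n^{-1/2}$. Since $w\perp(u_0,\dots,u_n)$, we have $\langle w,\varphi\rangle=-u_{n-1}\bar u_n$. Expanding $\|w+\bar z_k\varphi\|_2^2=1$ gives
$$\|w\|_2^2\le1-|z_k|^2+2|u_{n-1}u_n|\lesssim1/\tau .$$

Let $\Pi$ be the orthogonal projection onto $U_{n+1}^\perp$, and let $\delta_0,\delta_n$ be the first and last coordinate vectors. The vector $w$ differs from $(u_{t-1}-\bar z_ku_t)_{t=0}^n\in U_{n+1}$ by $-u_{-1}\delta_0+\bar z_ku_n\delta_n$. Therefore
$$w=\beta\chi+\bar z_ku_n\Pi\delta_n,\qquad\chi=\frac{\Pi\delta_0}{\|\Pi\delta_0\|_2},\qquad|\beta|\le\|w\|_2+|u_n|\lesssim\tau^{-1/2}.$$
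Here $\Pi\delta_0\ne0$, because a nonzero $K$-term sum cannot vanish at $K$ consecutive integers.

Fix $\zeta\in\mathbb T$ and put $v=v_{n+1}(\zeta)$. The vector $\Pi v$ is an exponential sum with at most $K+1$ nodes, and its norm is $D_{n+1}(\zeta)$. Lemma 6 gives
$$|\langle v,\Pi\delta_n\rangle|=|(\Pi v)_n|\lesssim D_{n+1}(\zeta)/\sqrt n .$$
The orthogonal complement of $\chi$ in $U_{n+1}^\perp$ is $\{(0,y):y\in U_n^\perp\}$. Hence
$$|\langle v,\chi\rangle|^2=D_{n+1}(\zeta)^2-D_n(\zeta)^2 .$$
Let $g_t=\zeta^t-\sum_jc_jz_j^t$ attain $D_n(\zeta)$ on $0\le t<n$. The last difference is at most $|g_n|^2$. By Lemma 6, $|g_n|^2\lesssim D_n(\zeta)^2/n\le D_{n+1}(\zeta)^2/n$. Together these estimates prove (3).

For every $n\ge K$, (3) and $D_{n+1}(\zeta)\le\sqrt{n+1}$ give $\max_{\mathbb T}|w(\cdot)|\lesssim\tau^{-1/2}$. Apart from its two end entries, $w$ is a $K$-term exponential sum. So its Hankel matrix has rank at most $K+2$, and Lemma 7 gives $\|w\|_1\lesssim\tau^{-1/2}$.

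The definition of $w$ gives $(1-|z_k|)\|\varphi\|_1\le\|w\|_1$. Together with $\|\varphi\|_1\le\sqrt n$, this proves the first bound in (4). The sum in (4) is at most $\|w\|_1+(1-|z_k|)\|\varphi\|_1\le2\|w\|_1$. ∎

## 4. Proof of Theorem 1

We perturb the singular subspaces in matrix norms that preserve the bounds (4).

### 4.1 Norms

The two parts of the theorem are proved together, in two settings. Let $\hat u(\zeta)=\sum u_t\zeta^{-t}$, and give $\mathbb T$ its normalized measure.

- In setting (a), put $\|u\|_\sharp=\|u\|_1$ and $\|u\|_\flat=\|u\|_\infty$.
- In setting (b), put $\|u\|_\sharp=\|\hat u\|_{L^\infty(\mathbb T)}$ and $\|u\|_\flat=\|\hat u\|_{L^1(\mathbb T)}$. In this setting only, $\lesssim$ may also hide a fixed power of $\log_22N$.

In both settings, the norms are invariant under shifts, reflection and conjugation, and
$$|\langle u,u'\rangle|\le\|u\|_\sharp\|u'\|_\flat,\qquad\|u\|_\sharp\le\|u\|_1,\qquad\|u\|_\infty\le\|u\|_\flat.$$
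Convolution with $u$ has operator norm at most $\|u\|_\sharp$ for both $\|\cdot\|_\sharp$ and $\|\cdot\|_2$.

Let $(Su)_t=u_{t+1}$, and put $[u]_\omega=\|Su-\omega u\|_\sharp$ for $\omega\in\mathbb T$. Reflection and conjugation each exchange $[\cdot]_\omega$ and $[\cdot]_{\bar\omega}$.

**Lemma 9.** For $u,u'$ supported in $[-N,N]$, every interval $I$, and $\omega,\omega'\in\mathbb T$,
$$\|u\|_\flat\lesssim[u]_\omega,\qquad\|1_Iu\|_\sharp\lesssim\|u\|_\sharp,\qquad[1_Iu]_\omega\lesssim[u]_\omega,\tag{5}$$
$$|\omega-\omega'|\,|\langle u,u'\rangle|\lesssim[u]_\omega[u']_{\omega'}.\tag{6}$$

*Proof.* In setting (a), $[u]_\omega$ is the total variation of $\omega^{-t}u_t$. This gives the first bound, and the second is trivial.

In setting (b), $(\zeta-\omega)\hat u(\zeta)$ is a trigonometric polynomial of degree at most $N+1$ that vanishes at $\omega$. Bernstein's inequality gives
$$|\hat u(\zeta)|\le[u]_\omega\min\{2(N+1),|\zeta-\omega|^{-1}\},$$
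and integration gives the first bound. The second holds because the Dirichlet kernel has $L^1$ norm $O(\log2N)$.

In both settings, $(S-\omega)(1_Iu)$ is a restriction of $(S-\omega)u$ to an interval, plus two entries of modulus at most $\|u\|_\infty$. This gives the third bound. Finally, $\langle u,u'\rangle=\langle Su,Su'\rangle$ implies
$$(1-\omega\overline{\omega'})\langle u,u'\rangle=\langle(S-\omega)u,Su'\rangle+\omega\langle u,(S-\omega')u'\rangle,$$
which gives (6). ∎

For a matrix $B$, let $\|B\|_\pm$ be the least $c$ such that
$$\|B'u\|_2\le c\|u\|_2,\qquad\|B'u\|_\sharp\le c\|u\|_\sharp,\qquad[B'u]_{\omega^{\pm1}}\le c[u]_\omega$$
for $B'\in\{B,B^*\}$, all $u$ and all $\omega\in\mathbb T$. These two norms are invariant under adjoints and entrywise conjugation. They are submultiplicative, with the signs multiplying: for example, $\|B_1B_2\|_+\le\|B_1\|_-\|B_2\|_-$. Also $\|I\|_+=1$.

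Call a vector $\varphi$ of length at most $N$ an *$(\omega_0,\tau)$-atom* if
$$\|\varphi\|_2\lesssim1,\qquad\|\varphi\|_\sharp\lesssim\tau^{1/2},\qquad[\varphi]_{\omega_0}\lesssim\tau^{-1/2}.$$
By (5), an atom satisfies $\|\varphi\|_\flat\lesssim\tau^{-1/2}$. In setting (a), interpolation between $\ell^1$ and $\ell^\infty$ gives
$$\|\varphi\|_{p'}\lesssim\tau^{1/2-1/p}.\tag{7}$$
A matrix with $\|B\|_+\lesssim1$ maps atoms to atoms. By (4), $\varphi_{k,n}$ is an $(\omega_k,\tau_k)$-atom whenever $\min(a,b)\le n\le N$.

**Lemma 10.** Let $a'\in\{a,a+1\}$, and let $H$ and $E$ be the $a'\times b$ Hankel matrices of $x$ and $e$. Put $P=HH^\dagger$ and $Q=H^\dagger H$. Then
$$\|P\|_+\lesssim1,\qquad\|Q\|_+\lesssim1,\qquad\|H^\dagger\|_-\lesssim m_*,\qquad\|E\|_-\lesssim\|e\|_\sharp .$$

*Proof.* Let $\varphi,\psi$ be $(\omega_0,\tau)$-atoms. Then
$$\|\varphi\|_\sharp|\langle u,\psi\rangle|\le\|\varphi\|_\sharp\|\psi\|_\flat\|u\|_\sharp\lesssim\|u\|_\sharp.$$
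By (5) and (6), for every $\omega\in\mathbb T$,
$$[\varphi]_\omega|\langle u,\psi\rangle|\le[\varphi]_{\omega_0}\|\psi\|_\sharp\|u\|_\flat+\|\varphi\|_\sharp\,|\omega-\omega_0|\,|\langle u,\psi\rangle|\lesssim[u]_\omega .$$
The roles of $\varphi$ and $\psi$ can be exchanged. Hence $\|\varphi\psi^*\|_+\lesssim1$ and $\|\bar\varphi\psi^*\|_-\lesssim1$.

The $j$-th Gram–Schmidt vector of $v_n(z_1),\dots,v_n(z_K)$ is the vector $\varphi_{j,n}$ for the smaller node set $\{z_1,\dots,z_j\}$. By Lemma 8 it is an atom. Since $P$ projects onto $U_{a'}$ and $\bar Q$ projects onto $U_b$, the first two bounds follow.

With $D_\alpha=\operatorname{diag}(\alpha_k)$ we have $H=V_{a'}D_\alpha V_b^T$, so
$$H^\dagger=\sum_k\frac{\overline{\varphi_{k,b}}\;\varphi_{k,a'}^*}{\alpha_kd_k(b)d_k(a')}.$$
As $d_k(a')\ge d_k(a)$, the third bound follows.

Finally, $Eu$ is obtained by reflecting $u$, convolving with $e$, and restricting to an interval. The same holds for $E^*$ with $\bar e$. Now apply (5). ∎

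**Lemma 11.** In setting (b), $\|e\|_\sharp\lesssim\|\mathcal H(e)\|$.

*Proof.* Consider a hat function $h_t=(1-|t-c|/l)_+$ with integers $c$ and $l\le\min(a,b)$, whose nonzero entries lie in $[0,N-1]$. Fix $\zeta\in\mathbb T$. Test a suitable contiguous $l\times l$ block of $\mathcal H(e)$ bilinearly against the unit vectors $(\zeta^{-i}/\sqrt l)_i$ on its rows and columns. This gives $|\sum_th_te_t\zeta^{-t}|\le\|\mathcal H(e)\|$.

The indicator of $\{1,\dots,2^r-1\}$ equals the hat with base $[0,2^r]$ plus one half of each hat with base $[0,2^i]$ or $[2^r-2^i,2^r]$, $1\le i<r$. So the sum of $e_t\zeta^{-t}$ over any $2^r-1\le\min(a,b)$ consecutive sample indices has modulus at most $r\|\mathcal H(e)\|$. A greedy partition splits $[0,N-1]$ into $O(\theta^{-1}+\log2N)$ such intervals. ∎

We also need a weighted form of Gershgorin's theorem. Put $Z=\operatorname{diag}(z_k)$.

**Lemma 12.** Suppose $|\Xi_{jk}|\le s_js_k'$ with $s_j,s_k'\ge0$, and $R_k\ge Ks_ks_k'$. Then the eigenvalues of $Z+\Xi$ are localized with radii $R_k$.

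*Proof.* Suppose $(Z+\Xi)u=\lambda u$, with $u\neq0$ and $\lambda$ outside all the disks. Put $\Sigma=\sum_ks_k'|u_k|$. Then $|u_j|\le s_j\Sigma/|\lambda-z_j|$. So $\Sigma>0$ and
$$1\le\sum_j\frac{s_js_j'}{|\lambda-z_j|}<1,$$
a contradiction. The same argument applies to $Z+t\Xi$ for $0\le t\le1$. Continuity of the eigenvalues gives the count in each component. ∎

### 4.2 The perturbation argument

Put $\mu=m_*\|e\|_\sharp$. If $C_0$ is large enough, the hypothesis of the theorem makes each of the finitely many quantities below that is $\lesssim\mu$ smaller than $1/4$. In setting (b) this uses Lemma 11.

**Step 1: the noisy singular subspace.** We use Stewart's graph representation [15]. Take $a'=a+1$ for ESPRIT and $a'=a$ for MP, with $H,E,P,Q$ as in Lemma 10. Put $A=H+E$, $P_\perp=I-P$ and $Q_\perp=I-Q$.

Consider the pairs $(X,Y)$ with $X=Q_\perp XQ$, $Y=P_\perp YP$ and $\max(\|X\|_+,\|Y\|_+)\le1$. On this set define
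$$(X,Y)\mapsto\big((Q_\perp-X)E^*(P+Y)H^{\dagger*},\ \ (P_\perp-Y)E(Q+X)H^\dagger\big).$$
The map preserves the two linear constraints. By Lemma 10, the norms of its values and its Lipschitz constant are $\lesssim\mu$. So it has a fixed point $(X,Y)$, and $\|X\|_+\lesssim\mu$.

Multiply the two fixed-point equations on the right by $H^*$ and $H$ respectively. This gives
$$(Q_\perp-X)A^*(P+Y)=0,\qquad(P_\perp-Y)A(Q+X)=0 .$$
We have $\ker(Q_\perp-X)=\operatorname{range}(Q+X)=:\mathcal R$, and likewise $\ker(P_\perp-Y)=\operatorname{range}(P+Y)$. So the $K$-dimensional space $\mathcal R$ is invariant under $A^*A$.

For nonzero $u\in\mathcal R$ we have $\|Qu\|_2\ge\|u\|_2/2$. Since $\|E\|\|H^\dagger\|<1/4$,
$$\|Au\|_2\ge\Big(\frac1{2\|H^\dagger\|}-\|E\|\Big)\|u\|_2>\|E\|\,\|u\|_2 .$$
By Weyl's inequality, at most $K$ singular values of $A$ exceed $\|E\|$. Hence $\mathcal R$ is the leading right singular subspace of $A$.

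**Step 2: residuals.** In (1), choose the columns of $R$ to be $\tilde q_k=(I+X)q_{k,b}$. The range of $X$ lies in $\ker H=\ker V_b^T$, so $\tilde q_k(z_j)=\delta_{jk}$. Therefore
$$\mathcal H_0(x)\tilde q_k=\alpha_kv_a(z_k),\qquad\mathcal H_1(x)\tilde q_k=z_k\alpha_kv_a(z_k).$$
The signal thus cancels in $r_k=(\mathcal H_1(\tilde x)-z_k\mathcal H_0(\tilde x))\tilde q_k$. Explicitly,
$$(r_k)_i=\sum_{j=0}^be_{i+j}(w_k)_j,\qquad w_k(z)=(z-z_k)\tilde q_k(z).\tag{8}$$
The vector $d_k(b)\tilde q_k$ is an $(\bar\omega_k,\tau_k)$-atom, and $1-|z_k|\le1/\tau_k$. So
$$\|w_k\|_\sharp\le[\tilde q_k]_{\bar\omega_k}+(1-|z_k|)\|\tilde q_k\|_\sharp\lesssim\frac1{d_k(b)\sqrt{\tau_k}}.\tag{9}$$

**Step 3: the least-squares solve.** Let $P_0$ be the orthogonal projection onto $U_a$, and put
$$J=\mathcal H_0(e)(I+X)\mathcal H_0(x)^\dagger,\qquad T=P_0+J,\qquad M=T^*T+I-P_0 .$$
Since $\mathcal H_0(x)^\dagger\alpha_kv_a(z_k)=q_{k,b}$, we have $\mathcal H_0(\tilde x)R=TV_aD_\alpha$. Lemma 10 with $a'=a$ gives $\|J\|_+\lesssim\mu$ and $\|M-I\|_+\lesssim\mu$. So $M$ is invertible and $\|TM^{-1}\|_+\lesssim1$.

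As $MV_a=T^*TV_a$, the matrix $D_\alpha^{-1}V_a^\dagger M^{-1}T^*$ is a left inverse of $TV_aD_\alpha$. As $T=TP_0$, it vanishes on the orthogonal complement of the range of $TV_aD_\alpha$. It is therefore the pseudoinverse. Consequently
$$\Phi=Z+\Xi,\qquad\Xi_{jk}=\frac{\langle r_k,\psi_j\rangle}{\alpha_jd_j(a)},\qquad\psi_j=TM^{-1}\varphi_{j,a},\tag{10}$$
and $\psi_j$ is an $(\omega_j,\tau_j)$-atom.

**Step 4: conclusion.** In setting (a), (8) and Young's inequality give $\|r_k\|_p\le\|e\|_p\|w_k\|_1$. With (7) and (9),
$$|\Xi_{jk}|\lesssim\frac{\tau_j^{1/2-1/p}}{|\alpha_j|d_j(a)}\cdot\frac{\|e\|_p}{d_k(b)\sqrt{\tau_k}} .$$
In setting (b), (5) gives $\|r_k\|_\sharp\lesssim\|e\|_\sharp\|w_k\|_\sharp$ and $\|\psi_j\|_\flat\lesssim\tau_j^{-1/2}$. With (9) and Lemma 11,
$$|\Xi_{jk}|\lesssim\frac{\tau_j^{-1/2}}{|\alpha_j|d_j(a)}\cdot\frac{\|\mathcal H(e)\|}{d_k(b)\sqrt{\tau_k}} .$$
Lemma 12 now gives both parts of Theorem 1. ∎

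## 5. Proof of Theorem 2

We work in setting (a). Here $\theta\ge1/3$, so $\lesssim$ hides only a power of $2K$. Put
$$n=\lfloor N/2\rfloor,\qquad m_j^\circ=\frac1{|\alpha_j|d_j(n)^2}\ge m_j.$$
Fix $k$, and write $f=f_{k,n}=\sum_jc_jv_n(z_j)$, $d=d_k(n)$ and $\tau=\tau_k$. Note that $c_k=1$. Define
$$F(s)=\sum_j\frac{c_j}{1-z_js}.$$
The first $n$ Taylor coefficients of $F$ form the small vector $f$, but the later ones can be much larger. The next lemma shows that $F^2$ stays small for twice as long.

**Lemma 13.** Let $y\in\mathbb C^N$ consist of the first $N$ Taylor coefficients of $sF(s)^2$. Then $\|y\|_p\lesssim d^2\tau^{1/p}$.

*Proof.* Since $(F(s)-f(s))^2=O(s^{2n})$, the function
$$G(s)=(1-z_ks)^2\big(2f(s)F(s)-f(s)^2\big)$$
has the same first $2n$ Taylor coefficients as $(1-z_ks)^2F(s)^2$. We bound $G$ on the circle.

Let $\zeta\in\mathbb T$ not be a node, and put $s=\bar\zeta$ and $D=D_{n+1}(\zeta)$. Then $0<D\le\sqrt{n+1}$, and (3) gives
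$$|(1-z_ks)f(s)|\lesssim\frac d{\sqrt\tau}\cdot\frac D{\sqrt n}.\tag{11}$$

Let $g$ be the component of $v_{n+1}(\zeta)$ orthogonal to $U_{n+1}$, and put $\pi=\bar g/D^2$. As a polynomial, $\pi$ vanishes at all nodes, and $\pi(\zeta)=1$. Also $\|\pi\|_1\le\sqrt{n+1}/D$. Hence
$$u(z)=\frac{1-\pi(z)}{1-sz}$$
is a polynomial of degree $<n$ with $u(z_j)=1/(1-z_js)$. It follows that
$$F(s)=\sum_jc_ju(z_j)=\langle f,\bar u\rangle,\qquad[\bar u]_\zeta=\|1-\pi\|_1\lesssim\sqrt n/D.$$
Using (4), (5) and (6), we obtain
$$|(1-z_ks)F(s)|\le|\zeta-\omega_k|\,|\langle f,\bar u\rangle|+(1-|z_k|)\|f\|_1\|u\|_\infty\lesssim\frac d{\sqrt\tau}\cdot\frac{\sqrt n}D.\tag{12}$$

The factor $D$ cancels in the product of (11) and (12). Using also $D\le\sqrt{n+1}$ in (11), we get $|G|\lesssim d^2/\tau$ on $\mathbb T$ outside a finite set. The function $G$ is rational and has no poles in the open disk. So this bound holds on the closed disk.

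The function $(1-z_ks)^2F(s)^2$ is bounded at infinity and has at most $K-1$ poles, each of order at most two. Its Hankel matrices therefore have rank at most $2K-1$. By Lemma 7, the first $2n$ coefficients of $G$ have $\ell^1$ norm $\lesssim d^2/\tau$.

Since $N\le2n+1$, the vector $y$ is a truncation of the convolution of these coefficients with $(tz_k^{t-1})_{0\le t<N}$. The latter sequence has $\ell^\infty$ norm at most $\tau$ and $\ell^1$ norm at most $\tau^2$. Its $\ell^p$ norm is thus at most $\tau^{1+1/p}$, and Young's inequality finishes the proof. ∎

**Proof of (a).** Expanding the square gives
$$y_t=\sum_jc_j^2\,tz_j^{t-1}+\sum_{j\ne l}c_jc_l\frac{z_j^t-z_l^t}{z_j-z_l}.$$
So $y$ has the form that appears in the definition of $\kappa_{k,p}$, with $\xi_k=1/\alpha_k$. Lemma 13 gives $\kappa_{k,p}\gtrsim m_k^\circ\tau^{-1/p}$.

For the other direction, put
$$h(z)=(z-z_k)\,q_{k,a}(z)\,q_{k,b}(z).\tag{13}$$
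This polynomial has degree $<N$ and satisfies $h(z_j)=0$ and $h'(z_j)=\delta_{jk}$. Its bilinear pairing with the vector in the definition of $\kappa_{k,p}$ is therefore $\alpha_k\xi_k$. By (7), and by (9) with $X=0$,
$$\kappa_{k,p}\le\frac{\|h\|_{p'}}{|\alpha_k|}\le\frac{\|q_{k,a}\|_{p'}\,\|(z-z_k)q_{k,b}\|_1}{|\alpha_k|}\lesssim m_k\tau^{-1/p}.$$
This proves (a). It also shows that $m_j\le m_j^\circ\lesssim m_j$ for all $j$.

**Proof of (b).** We realize the direction $y$ by a rank-one perturbation of $Z$. For a parameter $\eta>0$, put
$$\nu=\frac{\eta\varepsilon}{d^2\tau^{1/p}},\qquad\beta_j=\frac{c_j}{\alpha_j},\qquad\xi_j=\frac{\nu c_j^2}{\alpha_j},\qquad Z'=Z+\nu c\beta^T,\qquad x_t'=\mathbf 1^T(Z')^t\alpha .$$
The Sherman–Morrison formula gives
$$\sum_{t\ge0}(x_t'-x_t)s^t=\frac{\nu\,sF(s)^2}{1-s\Psi(s)},\qquad\Psi(s)=\sum_j\frac{\xi_j}{1-z_js}.\tag{14}$$

We have $c_j=\langle f,\varphi_{j,n}\rangle/d_j(n)$. The inner product has modulus at most $d$, and also at most $\|f\|_1\|\varphi_{j,n}\|_\infty\lesssim d\sqrt{\tau/\tau_j}$. Hence
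$$|\xi_j|\lesssim\eta\varepsilon\,m_j\tau^{-1/p}\min\{1,\tau/\tau_j\}.$$
Using $\min\{1,r\}\le r^{1/p}$, the hypothesis on $\varepsilon$, and Lemma 13, we get
$$|\xi_j|\lesssim\eta R_j,\qquad\sum_j|\xi_j|\tau_j\lesssim\eta\varepsilon m_*\tau^{1-1/p}\le\eta,\qquad\nu\|y\|_p\lesssim\eta\varepsilon .$$
So there is $\eta_0\gtrsim1$ such that every $\eta\le\eta_0$ satisfies
$$|\xi_j|\le\frac{R_j}{2K},\qquad\sum_j|\xi_j|\tau_j\le\frac12,\qquad\nu\|y\|_p\le\frac\varepsilon2.$$

The first $N$ coefficients of $\Psi$ then have $\ell^1$ norm at most $1/2$. Expanding (14) in a geometric series gives $\|x'-x\|_p\le2\nu\|y\|_p\le\varepsilon$.

The discriminant of the characteristic polynomial of $Z'$, the determinant of $Z'$, and $\det(x'_{i+j})_{0\le i,j<K}$ are polynomials in $\nu$ that are nonzero at $\nu=0$. Choose $\eta\in[\eta_0/2,\eta_0]$ so that none of them vanishes. Then $x'$ is an exponential sum with $K$ distinct nonzero nodes and nonzero amplitudes. Its nodes are the eigenvalues of $Z'$. By Lemma 12 they are localized with radii $R_j$.

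Finally,
$$\det(\lambda I-Z')=\prod_j(\lambda-z_j)\cdot\Big(1-\sum_j\frac{\xi_j}{\lambda-z_j}\Big).$$
This polynomial is nonzero at $z_k$, because $\xi_k\ne0$. Suppose $0<|\lambda-z_k|\le|\xi_k|/2$. Then $\lambda\in\mathcal D_k$, so $\lambda$ lies in no other disk. The $k$-th term of the sum has modulus at least $2$, while the other terms total at most $1/2$. So $\lambda$ is not an eigenvalue. Therefore
$$|z_k'-z_k|>\tfrac12|\xi_k|=\tfrac12\eta\varepsilon\,m_k^\circ\tau^{-1/p}\gtrsim R_k .\qquad∎$$

## 6. Remaining proofs

**Proof of Corollary 3.** We construct a localized interpolant, in the spirit of [11]. Let $n=\lfloor N/2\rfloor$ and $r=\lfloor n/K\rfloor$, and put
$$W=\sum_{t=0}^{r-1}|z_k|^{2t}\gtrsim\tau_k,\qquad g(z)=\frac1W\sum_{t=0}^{r-1}(\bar z_kz)^t .$$
Then $g(z_k)=1$ and $\|g\|_2=W^{-1/2}$. On $\mathbb T$, summing geometric series gives $|g|\le2$ and $|(z-z_k)g|\le2/W$. The polynomial
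$$q(z)=g(z)\prod_{j\ne k}\frac{(z-z_j)\,g(z)}{z_k-z_j}$$
has degree $<n$ and satisfies $q(z_j)=\delta_{jk}$. Hence
$$\frac1{d_k(n)}\le\|q\|_2\le W^{-1/2}\prod_{j\ne k}\Big(2+\frac2{W|z_j-z_k|}\Big),$$
which gives the bound on $m_k$.

For nodes on $\mathbb T$, this bound implies $m_k\le C_K\mathrm{SRF}^{2\ell_k-2}/(N|\alpha_k|)$. Apply Theorem 1(a) with $p=\infty$, using $\|e\|_1\le N\|e\|_\infty$. For small $c_K$ the hypothesis holds and all radii are less than $\Delta/2$. So the disks are disjoint. ∎

**Proof of Corollary 4.** By Bernstein's inequality, $\max_{\mathbb T}|\hat e|$ is at most twice the maximum over a grid of $O(N)$ points. A Gaussian union bound gives
$$\|\mathcal H(e)\|\le\max_{\mathbb T}|\hat e|\le C\sigma\sqrt{N\log2N}$$
with probability at least $1-1/N$. Theorem 2(a) gives $m_k\lesssim\sqrt N\kappa_{k,2}$. Insert both bounds into Theorem 1(b). ∎

**Proof of Theorem 5.** Fix the signal. In (10), we have $\Xi=O(\|e\|_1)$, $\tilde q_k=q_{k,b}+O(\|e\|_1)$ and $\psi_k=\varphi_{k,a}+O(\|e\|_1)$. The eigenvalues of $Z$ are simple, so
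$$\hat z_k-z_k=\Xi_{kk}+O(\|e\|_1^2)=\alpha_k^{-1}\sum_th_te_t+O(\|e\|_1^2),$$
with $h$ as in (13); compare [7]. The limsup in the theorem therefore equals $\|h\|_{p'}/|\alpha_k|$.

Let all nodes tend to $1$ along $\mathbb T$, and put $\varpi=\prod_{j\ne k}(z_k-z_j)$. Order the nodes with $z_k$ last. The interpolation conditions on $\varpi q_{k,n}$ say that its successive divided differences are $0,\dots,0,1$. Hence $\varpi q_{k,n}$ tends to the vector $P_n\in\mathbb C^n$ of least norm with
$$\sum_{t=0}^{n-1}P_n(t)\binom ti=\delta_{i,K-1},\qquad0\le i<K .$$
This vector is a polynomial in $t$ of degree $<K$.

By convergence of Riemann sums, $n^KP_n(nu)$ tends, as $n\to\infty$, to a nonzero multiple of the Legendre polynomial of degree $K-1$ on $[0,1]$. Let $c$ be the squared $L^2$ norm of this limit. Its squared value at $1$ is $(2K-1)c$. Thus
$$\|P_n\|_2^2\sim c\,n^{1-2K},\qquad|P_n(n-1)|^2\sim(2K-1)c\,n^{-2K}.$$

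Let $h^0$ be the limit of $\varpi^2h$. It is the first difference of the convolution $P_a*P_b$. For $a,b\ge n_0(K)$,
$$|h^0_{N-1}|=|P_a(a-1)P_b(b-1)|\ge\tfrac12c\,(ab)^{-K}.$$
On its last $\min(a,b)$ indices, $h^0_t$ is a polynomial in $t$ of degree $<2K$. By Markov's polynomial inequality, its modulus is at least $|h^0_{N-1}|/2$ on at least $\theta N/(32K^2)$ indices, provided $n_0(K)$ is large. So
$$\|h^0\|_{p'}\gtrsim c\,(ab)^{-K}N^{1-1/p}.$$

The number $\kappa_{k,p}$ does not depend on how $N$ is split into $a$ and $b$. Theorem 2(a) therefore gives, as the nodes tend to $1$,
$$\limsup|\varpi|^2|\alpha_k|\kappa_{k,p}\lesssim\|P_{\lfloor N/2\rfloor}\|_2^2\,N^{-1/p}\lesssim c\,(N/2)^{-2K}N^{1-1/p}.$$
Divide the last two estimates, and take distinct nodes close enough to $1$. Since $4ab/N^2=4\theta(1-\theta)$, the theorem follows. ∎
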